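\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{New compact para-hyperhermitian surfaces and the holonomy group $GL^+(2,\R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the existence theorem of Davidov, Grantcharov, Mushkarov and Yotov for para-hyperhermitian structures on compact complex surfaces. We show that a surface with trivial bicanonical bundle, other than a K3 surface, carries such a structure if and only if its integral first Chern class vanishes. This adds hyperelliptic and secondary Kodaira surfaces, which were thought to be excluded. The latter give compact para-hyperhermitian 4-manifolds with no locally conformally para-hyperk\"ahler structure at all. We construct infinite dimensional families whose Obata connection has the largest possible holonomy group, $GL^+(2,\R)$, on all complex tori and on classes of hyperelliptic and properly elliptic surfaces. Finally, we determine which surfaces of non-negative Kodaira dimension are locally conformally para-hyperk\"ahler, except for the hyperelliptic surfaces with canonical bundle of order 3, 4 or 6, where we obtain only Lipschitz structures.
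\end{abstract}

\section{Introduction}

A para-hyperhermitian structure on a 4-manifold consists of a metric $g$ of signature $(2,2)$ and three integrable skew-symmetric endomorphisms of the tangent bundle which multiply like the imaginary split quaternions:
\begin{equation}\label{alg}
I^2=-Id,\qquad S^2=Id,\qquad T=IS=-SI.
\end{equation}
When they are parallel the structure is called para-hyperk\"ahler or hypersymplectic \cite{Hitchin}. In general $I,S,T$ are preserved by a unique torsion-free connection \cite{Andrada}, the Obata connection, whose holonomy lies in $GL^+(2,\R)$. In the definite case the compact 4-manifolds are very rigid. They are all locally conformally hyperk\"ahler \cite{Boyer}, so the holonomy group $GL(1,\mathbb H)$ does not occur on them, although $GL(2,\mathbb H)$ does occur on a compact 8-manifold \cite{Sol}.

\medskip

Kamada \cite{K99,K02} proved that the compact para-hyperk\"ahler surfaces are the complex tori and the primary Kodaira surfaces. The para-hyperhermitian case was taken up by Davidov, Grantcharov, Mushkarov and Yotov \cite{DGMY09,DGMY}; further examples are given in \cite{DGM}. Their existence theorem \cite[Theorem 9]{DGMY} covers tori, primary Kodaira surfaces, Inoue surfaces of type $S^+$, and certain Hopf and properly elliptic surfaces. Structures which are not locally conformally para-hyperk\"ahler are found there only on the first two classes, and their holonomy is triangular. Theorems 8 and 10 of \cite{DGMY} list the surfaces which could carry a para-hyperhermitian, respectively a locally conformally para-hyperk\"ahler, structure.

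\medskip

In this paper we enlarge both the class of surfaces and the class of structures. In Section 3 we describe the surfaces and their canonical bundles $\K$. We observe that all hyperelliptic and some secondary Kodaira surfaces have vanishing integral first Chern class, so they must be added to \cite[Theorem 8]{DGMY}.

\medskip

Our main result, Theorem \ref{main}, is proved in Section 4. It gives infinite dimensional families of structures which are not locally conformally para-hyperk\"ahler on two classes of surfaces: all those with $c_1=0$ and $\K^2$ trivial, except K3, and all minimal properly elliptic surfaces of real type with odd $b_1\geq3$. Apart from the Kodaira surfaces, the holonomy group is the whole of $GL^+(2,\R)$. We know of no earlier compact examples with this holonomy.

\medskip

Section 5 concerns locally conformally para-hyperk\"ahler structures. Theorem \ref{lc} corrects the necessary condition of \cite[Theorem 10]{DGMY} and turns it into a criterion in non-negative Kodaira dimension, leaving aside the hyperelliptic surfaces with $\K^2$ non-trivial. We also show that Boyer's theorem fails in split signature even at the level of smooth manifolds (Corollary \ref{smooth}).

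\medskip

In Section 6 we construct Lipschitz structures on the remaining hyperelliptic surfaces and list the cases left open. In particular, we do not settle the conjecture of \cite{DGMY} on the Inoue surfaces of type $S^0$.

\medskip

Several ingredients have predecessors. Rotating a $(1,0)$-form by a variable phase is the device used in \cite{DGMY}. Our structures on tori have two commuting symmetries; for the local theory of such structures in the definite case see \cite{CP}. On elliptic surfaces we deform the known locally homogeneous structure \cite{IZ,DGMY} by a split signature version of the monopole construction of Gauduchon and Tod \cite{GT} (compare \cite{Dun}). All the identities we need are verified directly.

\section{Preliminaries}

The fundamental forms of a para-hyperhermitian structure $(g,I,S,T)$ are $\Omega_1=g(I\cdot,\cdot)$, $\Omega_2=g(S\cdot,\cdot)$, $\Omega_3=g(T\cdot,\cdot)$. They satisfy
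\begin{equation}\label{forms}
-\Omega_1^2=\Omega_2^2=\Omega_3^2\neq0,\qquad \Omega_l\wedge\Omega_m=0\ \ (l\neq m),\qquad d\Omega_l=\theta\wedge\Omega_l,
\end{equation}
where $\theta$ is the Lee form, and any such triple comes from a unique structure \cite[Proposition 3]{DGMY}. The structure is {\it locally conformally para-hyperk\"ahler} when $d\theta=0$.

A structure on a complex surface $(M,J)$ is always required to have $I=J$. Then $\Omega_2+i\Omega_3$ is a nowhere-vanishing $(2,0)$-form, so $c_1(M)=0$ in $H^2(M,\Z)$. We call a family of structures on $(M,J)$ {\it infinite dimensional} if for every $N$ it contains a smooth $N$-parameter family with pairwise different endomorphisms $S$. Thus conformal changes are not counted. The biholomorphisms of a compact surface form a Lie group, so they account for only finitely many parameters.

We shall describe structures by coframes. Let $\zeta=(\zeta^1,\zeta^2)^{t}$ be complex 1-forms on a 4-manifold with $\zeta^1\wedge\zeta^2\wedge\ov\zeta^1\wedge\ov\zeta^2\neq0$. Define $I,S,T$ and $g$ by
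$$\zeta\circ I=i\zeta,\quad \zeta\circ S=\ov\zeta,\quad T=IS,\quad g=\im(\ov\zeta^1\otimes\zeta^2+\zeta^2\otimes\ov\zeta^1).$$
Then (\ref{alg}) holds, $I,S,T$ are skew-symmetric, and
$$\Omega_1=-\re(\zeta^1\wedge\ov\zeta^2),\qquad \Omega_2+i\Omega_3=-i\,\zeta^1\wedge\zeta^2.$$
Two coframes give the same $I,S,T$ exactly when they differ by a function with values in $GL(2,\R)$. The metric and $\zeta^1\wedge\zeta^2$ are then multiplied by its determinant. In particular, $I$ and $S$ determine $\zeta^1\wedge\zeta^2$ up to a real factor.

\begin{lm}\label{frame}
Suppose that $d\zeta=-\Gamma\wedge\zeta$ for a $2\times2$ matrix $\Gamma$ of real 1-forms. Then $(g,I,S,T)$ is para-hyperhermitian. Its Obata connection has connection matrix $\Gamma$ and curvature $R=d\Gamma+\Gamma\wedge\Gamma$, and its Lee form is $\theta=-\tr\Gamma$. If $R$ is a scalar matrix at a point, then it vanishes there.
\end{lm}
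{\bf Proof}. The formula $\nabla\zeta=-\Gamma\otimes\zeta$ defines a torsion-free connection preserving $I$. Since $\Gamma$ is real, $\nabla\ov\zeta=-\Gamma\otimes\ov\zeta$, so $\nabla$ also preserves $S$ and $T$. Hence their Nijenhuis tensors vanish. Moreover $\nabla g=-\tr\Gamma\otimes g$, which gives $d\Omega_l=-\tr\Gamma\wedge\Omega_l$. Finally, $d^2\zeta=0$ implies $R\wedge\zeta=R\wedge\ov\zeta=0$. If $R=\rho\,Id$, the product of $\rho$ with every 1-form is zero, so $\rho=0$. {\it Q.E.D.}

\medskip

The holonomy group preserves $g$ up to a positive factor, so it lies in the connected group $GL^+(2,\R)$. Equality holds as soon as the holonomy algebra is $\mathfrak{gl}(2,\R)$. In this case $d\theta=-\tr R$ is not identically zero, by the Ambrose--Singer theorem.

To find $\Gamma$ we shall use the following consequence of $\eta\wedge\eta=0$:
\begin{equation}\label{trick}
i\tau\wedge\eta=-e\wedge\eta\qquad\text{if }\ \eta=e+i\tau .
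\end{equation}

A compact complex surface is of {\it real type} if $\K$ is the flat bundle defined by a character $\pi_1(M)\to\R_+$. Equivalently, the universal cover has a nowhere-vanishing holomorphic 2-form which every deck transformation multiplies by a positive constant. This implies $c_1=0$. A locally conformally para-hyperk\"ahler surface is of real type \cite[Lemma 5]{DGMY}: if $\theta=df$ on the universal cover, then $e^{-f}(\Omega_2+i\Omega_3)$ is such a form.

We use the Enriques--Kodaira classification freely. We also use that holomorphic 1-forms on a compact surface are closed, and that $b_1=2h^{1,0}+1$ when $b_1$ is odd \cite{BHPV}.

\section{Compact complex surfaces with vanishing first Chern class}

A hyperelliptic surface is a quotient $(E\times F)/G$, where $E,F$ are elliptic curves and $G$ is a finite group of translations of $E$ which acts on $F$ with rational quotient. Its canonical bundle has order $2,3,4$ or $6$.

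\begin{lm}\label{hyp}
A complex torus or a hyperelliptic surface can be written as $\C^2/\Pi$, where each element of $\Pi$ has the form
\begin{equation}\label{deck1}
(z_1,z_2)\mapsto(z_1+a,\ \varepsilon z_2+b),\qquad \varepsilon=e^{-\pi i\im a}.
\end{equation}
In particular it is of real type and $c_1=0$. If $\K^2$ is trivial, we can arrange that all the numbers $\im a$ and $\im b$ are integers.
\end{lm}
{\bf Proof}. For a torus, the complex linear forms whose imaginary parts are integral on the lattice span $(\C^2)^*$. Choose two independent ones $z_1,z_2$ and replace $z_1$ by $2z_1$.

For a hyperelliptic surface, let $z_1,z_2$ be linear coordinates on the universal covers of $E,F$. The translation parts $a$ form a lattice, the preimage of $G$ in $\C$. The factor $\varepsilon$ is a non-trivial character of $G$, hence of this lattice, and its order is that of $\K$. Write $\varepsilon=e^{-\pi i l(a)}$ with $l$ a real linear form, and rescale $z_1$ so that $l=\im z_1$. The projection of $\Pi$ to the second factor is a discrete cocompact group of motions. If $\varepsilon=\pm1$, choose the origin so that this group contains $z_2\mapsto-z_2$. Then all $b$ lie in its translation lattice, and we can rescale $z_2$ to make $\im b$ integral.

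In all cases (\ref{deck1}) multiplies $e^{\pi z_1}dz_1\wedge dz_2$ by $e^{\pi\re a}$. {\it Q.E.D.}

\medskip

\noindent{\bf Remark}. The proof of \cite[Theorem 8]{DGMY} infers that $\K$ is holomorphically trivial from the facts that it is topologically trivial and has finite order. The hyperelliptic surfaces show that this step fails.

\medskip

A primary Kodaira surface is a principal elliptic bundle over an elliptic curve with $b_1=3$; its canonical bundle is trivial. A secondary Kodaira surface has $b_1=1$ and a non-trivial canonical bundle of finite order, and the associated cyclic cover is a primary Kodaira surface.

\begin{lm}\label{kod}
No secondary Kodaira surface is of real type.
\end{lm}
{\bf Proof}. The universal cover has a nowhere-vanishing holomorphic 2-form $\sigma$ whose multipliers are roots of unity, not all equal to $1$. Suppose that $e^h\sigma$, with $h$ holomorphic, has positive multipliers. Then $dh$ descends to the surface. As $h^{1,0}=0$, the function $h$ is constant, a contradiction. {\it Q.E.D.}

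\medskip

\noindent{\bf Example}. Such a surface can nevertheless have $c_1=0$. The transformations
$$(z+1,w),\qquad (z+2i,w),\qquad \gamma_a(z,w)=\Big(z+i\ov aw+\frac i2|a|^2,\ w+a\Big),\quad a\in\Z[i],$$
of $\C^2$ define a primary Kodaira surface. The map $j(z,w)=(z+i,-w)$ satisfies $j\gamma_aj^{-1}=\gamma_{-a}$ and induces an involution of this surface. The function $\rho=\im z-|w|^2/2$ is well defined on it modulo $2$, and $\rho\circ j=\rho+1$. Hence the involution is free. The quotient is a secondary Kodaira surface with $\K^2$ trivial, and the form $e^{\pi i\rho}dz\wedge dw$ descends to it.

\medskip

Now let $M$ be a minimal properly elliptic surface with odd $b_1$. By \cite{Mae} and \cite[Theorem 7.4]{Wall}, $M=(\C\times{\bf H})/\Pi$, where ${\bf H}$ is the upper half-plane, the elements of $\Pi$ have the form
\begin{equation}\label{deck2}
(z,w)\mapsto\Big(z+\log(cw+d)+\kappa,\ \frac{aw+b}{cw+d}\Big),\quad
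\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL(2,\R),\quad\kappa\in\C,
\end{equation}
and the image of $\Pi$ in $PSL(2,\R)$ is a cocompact Fuchsian group. Write $z=x+iy$, $w=u+iv$. The function $r=2x+\log v$ changes by constants under $\Pi$. Therefore the form
$$\eta_0=2\partial r=2dz-\frac{i\,dw}v=dr+i\alpha,\qquad \alpha=2dy-\frac{du}v,$$
is $\Pi$-invariant.

\begin{lm}\label{ell}
Every holomorphic 1-form on $M$ has the form $\phi(w)dw$. If $M$ is of real type, the coordinate $z$ can be chosen so that $e^{2\kappa}>0$ for all elements of $\Pi$.
\end{lm}
{\bf Proof}. A holomorphic 1-form is closed and takes a constant value on the global vector field $\partial/\partial z$. So it equals $2C\,dz+\phi(w)dw$ with $C\in\C$. Subtracting $C\eta_0$ gives an invariant 1-form on ${\bf H}$ with differential $iC\,du\wedge dv/v^2$. By Stokes' theorem on the compact quotient of ${\bf H}$, $C=0$.

The map (\ref{deck2}) multiplies $e^{2z}dz\wedge dw$ by $e^{2\kappa}$. Suppose that $e^{2z+2h}dz\wedge dw$ has positive multipliers. Then $h$ changes by constants under $\Pi$, so $h=h(w)$ by the first part. The coordinate $z+h(w)$ has the required property. {\it Q.E.D.}

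\section{Para-hyperhermitian structures and their holonomy}

\begin{thm}\label{main}
Each of the following compact complex surfaces carries an infinite dimensional family of para-hyperhermitian structures which are not locally conformally para-hyperk\"ahler:
\begin{itemize}
\item[$(i)$] every complex torus, and every hyperelliptic surface with $\K^2$ trivial;
\item[$(ii)$] every primary Kodaira surface, and every secondary Kodaira surface with $\K^2$ trivial and $c_1=0$;
\item[$(iii)$] every minimal properly elliptic surface of real type with odd $b_1\geq3$.
\end{itemize}
In cases $(i)$ and $(iii)$ the structures can be chosen so that the holonomy group of the Obata connection is $GL^+(2,\R)$.
\end{thm}
{\bf Proof}. We treat the three classes separately.

\medskip

(1) {\it Complex tori and hyperelliptic surfaces}.

\smallskip

Use the coordinates $z_j=x_j+iy_j$ of Lemma \ref{hyp}, with $\im a,\im b\in\Z$. Take smooth real functions $P,Q,\varphi_1,\varphi_2$ on $\R$ such that $P$ and $\varphi_2$ are even and have period $1$, and
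$$Q(s+1)=-Q(s),\qquad \varphi_1(s+1)=\varphi_1(s)+\pi,\qquad |P'|<1,\quad|Q'|<1.$$
Define functions $s_1,s_2$ on $\C^2$ by
$$y_1=s_1-P(s_2),\qquad y_2=s_2-Q(s_1).$$
The map $(s_1,s_2)\mapsto(y_1,y_2)$ is the identity minus a contraction, so it is a diffeomorphism of $\R^2$. Put $p=P'(s_2)$, $q=Q'(s_1)$, $\Delta=1-pq>0$ and
$$\eta^1=dz_1+p\,dz_2,\qquad \eta^2=dz_2+q\,dz_1,\qquad \zeta^j=e^{i\varphi_j(s_j)}\eta^j.$$
The transformation (\ref{deck1}) sends $(s_1,s_2)$ to $(s_1+\im a,\ \varepsilon s_2+\im b)$. It multiplies $p,q,e^{i\varphi_1}$ and $\eta^2$ by $\varepsilon=\pm1$, and preserves $e^{i\varphi_2}$ and $\eta^1$. Thus it sends $\zeta$ to $\varepsilon\zeta$. Hence $(g,I,S,T)$ descends to $M$, and $I=J$.

We have $\im\eta^j=\Delta\,ds_j$, so $\eta^j=\Delta(e_j+i\,ds_j)$ with real forms $e_j$. Set $\delta=\varphi_1(s_1)-\varphi_2(s_2)$. Since $\Delta\,dz_2=\eta^2-q\eta^1$ and $\Delta\,dz_1=\eta^1-p\eta^2$,
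\begin{align*}
d\zeta^1&=i\varphi_1'\,ds_1\wedge\zeta^1+\frac{p'}\Delta\,ds_2\wedge(e^{i\delta}\zeta^2-q\zeta^1),\\
d\zeta^2&=i\varphi_2'\,ds_2\wedge\zeta^2+\frac{q'}\Delta\,ds_1\wedge(e^{-i\delta}\zeta^1-p\zeta^2).
\end{align*}
By (\ref{trick}), $i\,ds_j\wedge\zeta^j=-e_j\wedge\zeta^j$. Therefore $d\zeta=-\Gamma\wedge\zeta$ with
$$\Gamma=\begin{pmatrix}
\varphi_1'e_1+\dfrac{qp'}\Delta\,ds_2&\dfrac{p'}\Delta(\sin\delta\,e_2-\cos\delta\,ds_2)\\[10pt]
-\dfrac{q'}\Delta(\sin\delta\,e_1+\cos\delta\,ds_1)&\varphi_2'e_2+\dfrac{pq'}\Delta\,ds_1
\end{pmatrix}.$$
This matrix is real, so the structure is para-hyperhermitian by Lemma \ref{frame}.

The conditions on the four functions allow us to require that, at $s_1=s_2=1/4$,
$$p=p'=q=q'=\varphi_1'=\varphi_2'=\varphi_2''=0,\qquad p''=q''=\varphi_1''=1,\qquad\delta=\pi/2.$$
At such a point $\Gamma=0$ and $e_j=dx_j$. Denoting the matrix units by $E_{jk}$, we get
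$$R=(E_{11}-E_{21})\,ds_1\wedge dx_1+E_{12}\,ds_2\wedge dx_2.$$
So the holonomy algebra contains $E_{12}$ and $X=E_{11}-E_{21}$. It then contains $H=[X,E_{12}]-E_{12}=E_{11}-E_{22}$ and $[H,X]=2E_{21}$, hence it is $\mathfrak{gl}(2,\R)$.

Fix $P,Q,\varphi_1$ and vary $\varphi_2$, keeping its 2-jet at $1/4$. Since $S$ determines $\zeta^1\wedge\zeta^2$ up to a real factor, it determines $\varphi_2$. The family is therefore infinite dimensional.

\medskip

(2) {\it Kodaira surfaces}.

\smallskip

If $M$ is primary, put $\widehat M=M$. Otherwise let $\widehat M$ be the double cover defined by $\K$, with involution $j$. Let $\varepsilon:\pi_1(M)\to\{\pm1\}$ be the character of the covering. The surface $\widehat M$ is a principal bundle over an elliptic curve $B$ whose group is an elliptic curve $F$. Denote by $Z$ a holomorphic vector field generating the action of $F$, and by $dw$ the pull-back of a non-zero holomorphic 1-form on $B$. It spans the holomorphic 1-forms on $\widehat M$, so $\imath_Z\sigma=dw$ for a holomorphic 2-form $\sigma$. In the secondary case $j^*\sigma=-\sigma$, and $j^*dw=-dw$ because $h^{1,0}(M)=0$. Hence $j$ preserves $Z$, and $F$ acts on $M$.

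For $n\in H^1(M,\Z)$, represent $\pi n$ by a closed real $F$-invariant 1-form $\tau$. By Cartan's formula $\tau(Z)$ is constant. If it is zero, the lift of $\tau$ to $\widehat M$ comes from $B$. We claim that $n$ can be chosen so that
\begin{equation}\label{n}
\varepsilon=(-1)^n,\qquad \tau(Z)\neq0.
\end{equation}
In the primary case $b_1(M)>b_1(B)$, and we take an even class which does not come from $H^1(B,\R)$. In the secondary case $\K$ is the flat bundle with character $\varepsilon$, so $c_1(\K)$ is the integral Bockstein of $\varepsilon\in H^1(M,\Z_2)$. As it vanishes, $\varepsilon=(-1)^n$ for some $n\neq0$. The involution of $B$ induced by $j$ acts as $-1$ on $H^1(B,\R)$. So $\tau(Z)=0$ would make $\tau$ exact, which it is not. This proves (\ref{n}).

Put $\eta=2i\tau^{1,0}=e+i\tau$, where $e$ is real. Since $\eta(Z)$ is a non-zero constant, $dw\wedge\eta$ vanishes nowhere. The form $e$ is $F$-invariant and is constant on the generators of $F$. Hence
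$$d\eta=de=if\,dw\wedge d\ov w$$
for a real function $f$ on $B$. This function is not identically zero, since otherwise $\eta$ would be a holomorphic 1-form independent of $dw$.

On the universal cover write $\tau=d\psi$ and set
$$\zeta^1=dw,\qquad\zeta^2=e^{i\psi}\eta.$$
By (\ref{n}), a deck transformation $\gamma$ sends $\zeta$ to $\varepsilon(\gamma)\zeta$, so the structure descends to $M$, with $I=J$. Using (\ref{trick}) we find
$$d\zeta^1=0,\qquad d\zeta^2=-2\re(ife^{i\psi}d\ov w)\wedge\zeta^1-e\wedge\zeta^2.$$
By Lemma \ref{frame} the structure is para-hyperhermitian with $\theta=-e$, and $d\theta\not\equiv0$.

We may replace $\psi$ by $\psi+\chi$ for any real function $\chi$ on $B$, taken $j$-invariant in the secondary case. This multiplies $\zeta^1\wedge\zeta^2$ by $e^{i\chi}$ and gives an infinite dimensional family.

\medskip

(3) {\it Properly elliptic surfaces}.

\smallskip

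Choose $z$ as in Lemma \ref{ell}. Then $\beta=e^{2iy}dw/v$ is $\Pi$-invariant, the forms $dr,\alpha,\beta,\ov\beta$ are a coframe on $M$, and
\begin{equation}\label{mc}
d\alpha=-\frac i2\,\beta\wedge\ov\beta,\qquad d\beta=i\alpha\wedge\beta.
\end{equation}
For a function $W$ of $(y,w)$ write $dW=W_0\alpha+W_+\beta+W_-\ov\beta$. Consider the linear equation
\begin{equation}\label{mono}
dA=\frac i2W_0\,\beta\wedge\ov\beta-iW_+\,\alpha\wedge\beta+iW_-\,\alpha\wedge\ov\beta
\end{equation}
for a $\Pi$-invariant function $W$ and a $\Pi$-invariant 1-form $A$ in the variables $(y,w)$. The conjugate of a solution is a solution.

\smallskip

{\it Step 1. A real solution with $W>0$ defines a para-hyperhermitian structure on the smooth manifold $M$.} Put
$$L=\log W,\quad m=\frac{1+iL_0}2,\quad e=\frac{dr+A}W,\quad\eta=e+i\alpha .$$
From (\ref{mc}) and (\ref{mono}),
$$d\eta=L_0\,e\wedge\alpha+L_+\,\ov\eta\wedge\beta+L_-\,\eta\wedge\ov\beta+m\,\beta\wedge\ov\beta.$$
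Set $\mu=-i\alpha-m\ov\eta-L_-\ov\beta$ and $\nu=L_+\ov\eta-m\ov\beta$. Using $\ov\eta\wedge\eta=-2i\alpha\wedge\eta$, we obtain
$$d\eta=\mu\wedge\eta+\nu\wedge\beta,\qquad d\beta=\ov\nu\wedge\eta+\ov\mu\wedge\beta.$$
Let $\zeta^1=\eta+\beta$, $\zeta^2=i(\eta-\beta)$, and $\xi_1=\mu+\ov\nu$, $\xi_2=i(\mu-\ov\nu)$. Then
$$d\zeta^j=\xi_j\wedge\eta+\ov\xi_j\wedge\beta=\re\xi_j\wedge\zeta^1+\im\xi_j\wedge\zeta^2.$$
So Lemma \ref{frame} applies, and $\theta=\mu+\ov\mu=-e-dL$. The contraction of $d\theta=-de$ with $\partial/\partial x$ is $-2\,dL/W$. Thus $d\theta\not\equiv0$ if $W$ is not constant.

For $W=1$, $A=0$ we have $\eta=\eta_0$, $I=J$ and $\theta=-dr$. The functions $F_1=we^z$, $F_2=e^z$ satisfy
$$2\,dF_j=F_j\,\eta_0+i\ov F_j\,\beta.$$
Hence the closed coframe $e^{-\pi i/4}(dF_1,dF_2)^t$ differs from $\zeta$ by a real matrix, and it is parallel by Lemma \ref{frame}. The map (\ref{deck2}) acts on it by $e^\kappa\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. So this structure is flat, and its holonomy group modulo scalars is a cocompact Fuchsian group.

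\smallskip

{\it Step 2. Solutions of (\ref{mono}).} Since $b_1\geq3$, there is a non-zero holomorphic 1-form on $M$. By Lemma \ref{ell} it equals $h_0\beta$ for an invariant function $h_0$ of $(y,w)$. Define $h_{n+1}=(h_n)_+$ and $h_{-1}=0$. We claim that
\begin{equation}\label{h}
dh_n=-i(n+1)h_n\,\alpha+h_{n+1}\,\beta-\frac{n(n+1)}4h_{n-1}\,\ov\beta,\qquad n\geq0.
\end{equation}
For $n=0$ this follows from $d(h_0\beta)=0$. Suppose it holds up to $n$, and apply $d$ to it. The coefficients of $\alpha\wedge\beta$ and $\beta\wedge\ov\beta$ give
$$(h_{n+1})_0=-i(n+2)h_{n+1},\qquad (h_{n+1})_-=-\Big(\frac{n+1}2+\frac{n(n+1)}4\Big)h_n,$$
which is the claim for $n+1$. It follows from (\ref{h}) that no $h_n$, $n\geq0$, vanishes identically, and that $h_n$ is $e^{-2i(n+1)y}$ times a function of $w$.

Put $A_n=ih_n\alpha+\frac n2h_{n-1}\ov\beta$. By (\ref{mc}) and (\ref{h}),
$$dA_n=\frac{n+1}2h_n\,\beta\wedge\ov\beta-ih_{n+1}\,\alpha\wedge\beta-\frac{in(n+1)}4h_{n-1}\,\alpha\wedge\ov\beta,$$
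so $(h_n,A_n)$ solves (\ref{mono}). Fix $N$. For small $t=(t_0,\dots,t_N)\in\C^{N+1}$ we apply Step 1 to
$$W=1+2\re\sum_{n=0}^Nt_nh_n,\qquad A=2\re\sum_{n=0}^Nt_nA_n.$$
The function $W$ is positive, and it is not constant when $t\neq0$.

\smallskip

{\it Step 3. The complex structure.} Modulo $\beta$, formula (\ref{h}) gives
$$A_n+ih_n\alpha\equiv-\frac2{n+1}\,dh_n,\qquad \ov A_n+i\ov h_n\alpha\equiv0.$$
Consequently
$$W\eta=\eta_0+A+i(W-1)\alpha\equiv2\,d(z-k),\qquad k=\sum_{n=0}^N\frac{t_nh_n}{n+1}.$$
Thus $z-k$ and $w$ are $I$-holomorphic. The map $\Phi(z,w)=(z-k,w)$ commutes with $\Pi$. For small $t$ it induces a diffeomorphism of $M$, which is a biholomorphism from $(M,I)$ to $(M,J)$. We use it to transport the structure to $(M,J)$.

Different small $t$ give different transported structures. Indeed, $\zeta^1\wedge\zeta^2$ is a real multiple of $ie^{2iy}\Phi^*(dz\wedge dw)$. So the transported $S$ determines $y\circ\Phi^{-1}$ modulo $\pi/2$, and hence exactly when $t$ is small. It therefore determines the inverse of the map $(y,w)\mapsto(y-\im k,w)$, and so $\im k$. The Fourier expansion of $\im k$ in $y$ recovers $t$. As $N$ is arbitrary, the family is infinite dimensional.

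\smallskip

{\it Step 4. The holonomy.} A cocompact Fuchsian group is Zariski dense, so its adjoint action on $\mathfrak{sl}(2,\R)$ is absolutely irreducible. By Burnside's theorem there are finitely many loops whose holonomies at $t=0$, acting by conjugation, span ${\rm End}\,\mathfrak{sl}(2,\R)$. This remains true for small $t$.

The trace-free parts of the elements of the holonomy algebra $\mathfrak h$ form a subspace of $\mathfrak{sl}(2,\R)$ which is invariant under the holonomy group. It is therefore $0$ or $\mathfrak{sl}(2,\R)$. For $t\neq0$ we have $\tr R=-d\theta\not\equiv0$, and the last assertion of Lemma \ref{frame} excludes the first possibility. Taking commutators gives $\mathfrak{sl}(2,\R)\subset\mathfrak h$. Since $\mathfrak h$ also contains an element of non-zero trace, $\mathfrak h=\mathfrak{gl}(2,\R)$. {\it Q.E.D.}

\begin{cor}\label{crit}
A compact complex surface with $\K^2$ holomorphically trivial, which is not a K3 surface, admits a para-hyperhermitian structure if and only if $c_1=0$ in $H^2(M,\Z)$.
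\end{cor}
{\bf Proof}. Necessity was noted in Section 2. The surface is a torus, or a hyperelliptic, Kodaira or Enriques surface. Enriques surfaces have $c_1\neq0$, and Theorem \ref{main} covers the others. {\it Q.E.D.}

\section{Locally conformally para-hyperk\"ahler surfaces}

\begin{thm}\label{lc}
Let $M$ be a compact complex surface of non-negative Kodaira dimension, other than a hyperelliptic surface with $\K$ of order $3$, $4$ or $6$. The following are equivalent:
\begin{itemize}
\item[$(i)$] $M$ admits a locally conformally para-hyperk\"ahler structure;
\item[$(ii)$] $M$ is of real type and is not a K3 surface;
\item[$(iii)$] $M$ is a complex torus, a primary Kodaira surface, a hyperelliptic surface with $\K$ of order $2$, or a minimal properly elliptic surface of real type with odd $b_1$.
\end{itemize}
\end{thm}
{\bf Proof}. Assume $(i)$. Then $M$ is of real type. On a K3 surface the structure would be globally conformally para-hyperk\"ahler, which is excluded by Kamada's theorem \cite{K99,K02}. This gives $(ii)$, as in \cite{DGMY}.

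Assume $(ii)$. Since $c_1=0$, the surface is minimal and is neither of general type nor an Enriques surface. It is not a secondary Kodaira surface by Lemma \ref{kod}. If its Kodaira dimension is $1$, it has a non-zero effective pluricanonical divisor, which is homologous to zero. Then $M$ is not K\"ahler, so $b_1$ is odd. This gives $(iii)$.

Assume $(iii)$. Tori and primary Kodaira surfaces are para-hyperk\"ahler \cite{K99,K02}. On a hyperelliptic surface take $P=Q=\varphi_2=0$ and $\varphi_1(s)=\pi s$ in part (1) of the proof of Theorem \ref{main}. This gives
$$\Omega_1=-\re(e^{\pi iy_1}dz_1\wedge d\ov z_2),\quad \Omega_2+i\Omega_3=-ie^{\pi iy_1}dz_1\wedge dz_2,\quad\theta=-\pi\,dx_1.$$
On an elliptic surface take $W=1$, $A=0$ in Step 1 of part (3), which does not use the assumption $b_1\geq3$. {\it Q.E.D.}

\medskip

The hyperelliptic surfaces in $(iii)$ are missing from \cite[Theorem 10]{DGMY}.

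\begin{cor}\label{smooth}
There are compact 4-manifolds which admit para-hyperhermitian structures but no locally conformally para-hyperk\"ahler structure, for any choice of complex structure.
\end{cor}
{\bf Proof}. Let $M$ be the secondary Kodaira surface of the Example in Section 3. It is para-hyperhermitian by Theorem \ref{main}. Suppose that the smooth manifold $M$ has a locally conformally para-hyperk\"ahler structure, with complex structure $I'$. Then $(M,I')$ and its double cover $(\widehat M,I')$ have $c_1=0$, so they are minimal. As $b_1(\widehat M)=3$, the cover is a primary Kodaira surface or is properly elliptic. The second case is impossible, because the nilpotent group $\pi_1(\widehat M)$ does not map onto a cocompact Fuchsian group. Since $b_1(M)=1$, it follows that $(M,I')$ is a secondary Kodaira surface. This contradicts Lemma \ref{kod}. {\it Q.E.D.}

\section{The remaining hyperelliptic surfaces}

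The surfaces excluded from Theorem \ref{lc} satisfy condition $(ii)$, by Lemma \ref{hyp}. We do not know whether they carry smooth para-hyperhermitian structures. The next result shows that any obstruction must depend on regularity.

\begin{prop}\label{lip}
Every hyperelliptic surface carries Lipschitz 2-forms $\Omega_1,\Omega_2,\Omega_3$ which satisfy (\ref{forms}) with a smooth closed form $\theta$. They are real analytic outside a compact real hypersurface, and $\Omega_2+i\Omega_3$ is of type $(2,0)$.
\end{prop}
{\bf Proof}. Use Lemma \ref{hyp} and write $w=z_2$. The group $\Pi$ acts on the $w$-plane through a discrete group of motions. Choose a closed round disc whose images under the latter group are pairwise disjoint. Let $D_+$ be the union of their interiors and $D_-$ the complement of their union. Define $U$ by requiring that $\pm U>0$ on $D_\pm$, that $|dw|/|U|$ be the complete metric of curvature $-1$ on each component, and that $U=0$ on the boundary circles. Then $U$ is $\Pi$-invariant.

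Locally on $D_\pm$ we have $U=\im f/|f'|$, where $f$ is a local inverse of the universal covering by the upper, respectively lower, half-plane. Hence
\begin{equation}\label{liou}
UU_{w\ov w}-|U_w|^2=U^2(\log|U|)_{w\ov w}=-\frac14.
\end{equation}
Near a boundary point choose a M\"obius coordinate $s$ in which $D_\pm$ is given by $\pm\im s>0$. By Schwarz reflection, a suitable choice of $f$ on either side extends conformally across the real axis and is real on it. Thus
$$U=\Big|\frac{dw}{ds}\Big|\,\frac{\im f}{|df/ds|}.$$
The second factor is real analytic and odd in $\im s$, and equals $\im s+O((\im s)^3)$. So the expressions for $U$ on the two sides agree to second order along the circle, and the second derivatives of $U$ are Lipschitz.

The closed forms
$$\omega=i\partial\ov\partial(e^{\pi x_1}U),\qquad\sigma=\frac\pi2e^{\pi z_1}dz_1\wedge dw$$
are both multiplied by $e^{\pi\re a}$ under (\ref{deck1}). By (\ref{liou}), the complex Hessian of $e^{\pi x_1}U$ has determinant $-\pi^2e^{2\pi x_1}/16$. This means that $-2\omega^2=\sigma\wedge\ov\sigma$. The forms $\Omega_1=e^{-\pi x_1}\omega$ and $\Omega_2+i\Omega_3=e^{-\pi x_1}\sigma$ therefore descend to the surface and satisfy (\ref{forms}) with $\theta=-\pi\,dx_1$. {\it Q.E.D.}

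\medskip

The classification of compact para-hyperhermitian surfaces is still incomplete. Among the surfaces with $c_1=0$ and non-negative Kodaira dimension, our results leave undecided the K3 surfaces, the hyperelliptic and secondary Kodaira surfaces with $\K$ of order $3$, $4$ or $6$, and the properly elliptic surfaces which are not of real type. For Hopf and Inoue surfaces we add nothing to \cite{DGMY}.

\end{document}
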